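\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\begin{center}
\textbf{\large Sharp $l^r\to l^p$ estimates in Beurling--Helson type theorems}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}
{\small \textsc{Abstract.} Let $\varphi$ be a real $C^1$-smooth function on
the torus $\mathbb T^m$. We study multiplication by $e^{i\lambda\varphi}$ as
an operator from $A_r$ to $A_p$, $1\le r\le p<2$. Lebedev's lower estimate
concerns $r=1$. We extend it to all $r$ and strengthen it at the critical
exponent. For phases in $C^{1,\alpha}$ we find the slowest possible growth
of the operator norm in every dimension. The answer is exact up to a
constant, except on one segment of exponents, where we lose
$\lambda^\varepsilon$. We also find all $\alpha,r,p$ for which a nonlinear
$C^{1,\alpha}$ change of variable acts from $A_r(\mathbb T)$ to
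$A_p(\mathbb T)$.}
\end{quotation}

\begin{center}
\textbf{Introduction}
\end{center}

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$. For $1\le p\le2$ the space
$A_p(\mathbb T^m)$ consists of the integrable functions $f$ with finite norm
$\|f\|_{A_p}=\|\widehat f\|_{l^p}$. The Beurling--Helson theorem [1] says
that the norms $\|e^{i\lambda\varphi}\|_{A_1(\mathbb T)}$ are unbounded for
every non-constant real continuous $\varphi$. For such phases the logarithmic
rate conjectured by Kahane was recently established, on average over
$\lambda$, by Ohrysko [2], after work of Lebedev, Konyagin--Shkredov and
Sanders that is surveyed there. Our subject is the faster growth forced by
smoothness.

Suppose that the gradient of $\varphi$ has modulus of continuity
$O(\omega)$, that is, $\varphi\in C^{1,\omega}(\mathbb T^m)$. Define
$\delta_\lambda$, $w_\lambda$ and $\Theta_p$ by
$$
\lambda\delta_\lambda\,\omega(\delta_\lambda)=1,\qquad
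w_\lambda=\omega(\delta_\lambda),\qquad
\Theta_p(\lambda)=\Big(\int_1^\lambda\delta_\tau^p\,d\tau\Big)^{1/p}.
$$
The gradient is called \emph{nondegenerate} if its range has positive
measure. Under this condition Lebedev proved, in [3] for $m=1$ and in [4]
for all $m$, that
$$
\|e^{i\lambda\varphi}\|_{A_p}\ge c\,(\lambda^{1/p}\delta_\lambda)^m,
\qquad 1\le p<2. \eqno(1)
$$
If $\omega(2\delta)<2\omega(\delta)$ for small $\delta$, he also constructed
phases with $\|e^{i\lambda\varphi}\|_{A_p}=O(\Theta_p(\lambda)^m)$ for
$1<p<2$. For $\omega(\delta)=\delta^\alpha$ his upper and lower bounds agree,
apart from logarithmic gaps at $p=1$ and $p=1+\alpha$.

Estimate (1) is one edge of a two-parameter problem. Put
$$
\|F\|_{r,p}=\sup\{\|Ff\|_{A_p}:\ f\ \text{smooth},\ \|f\|_{A_r}\le1\}.
$$
This is the norm of convolution with $\widehat F$ from $l^r$ to $l^p$, and
$\|F\|_{r,p}\ge\|F\|_{1,p}=\|F\|_{A_p}$. For unimodular $F$ it suffices to
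treat $1\le r\le p<2$. Indeed, the range $2<r\le p$ is dual to this one, and
for $r\le2\le p$ the norm is at most $1$. On the diagonal $r=p$, unbounded
growth for non-constant $C^1$ phases on $\mathbb T$ is a theorem of Lebedev
and Olevski\v{\i} [5].

Here is our result for the class $C^{1,\alpha}$, $0<\alpha<1$. Let
$$
r_0=\frac2{2-\alpha},\qquad
p_*=\frac{1+\alpha}{\min(1,\ 1/r+\alpha/2)},
$$
so that $p_*=1+\alpha$ for $r\le r_0$ and $p_*>1+\alpha$ for $r>r_0$. Put
$$
\Gamma(\lambda)=
\begin{cases}
\lambda^{1/p-1/p_*}&\text{if } p<p_*,\\
(\log\lambda)^{1/p}&\text{if } p=p_*=1+\alpha,\\
1&\text{otherwise.}
\end{cases} \eqno(2)
$$
Then \emph{the slowest possible growth of $\|e^{i\lambda\varphi}\|_{r,p}$ in
$C^{1,\alpha}(\mathbb T^m)$ is $\Gamma(\lambda)^m$}, with the qualifications
listed below.

In \S~1 we prove the lower bounds, for arbitrary $\omega$ (Theorem 1). We add
to (1) a second term, which dominates for $r>r_0$. For $p>1$ we also replace
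(1) by $\Theta_p(\lambda)^m$, which matches Lebedev's examples in every
dimension.

In \S~2 we construct one phase that has the order $\Gamma^m$ for all $r,p$ at
once (Theorem 2). For this phase the order does not change as $r$ increases
from $1$ towards $r_0$.

In \S~3 we show that a nonlinear $C^{1,\alpha}$ change of variable from
$A_r(\mathbb T)$ to $A_p(\mathbb T)$ exists if and only if
$$
p>1+\alpha\qquad\text{and}\qquad
\frac1r-\frac1p\ge\alpha\Big(\frac1p-\frac12\Big). \eqno(3)
$$
For instance, if $\alpha=1/2$ and $r=4/3$, the condition is $p>3/2$.
Interpolating the result of [3] with the $L^2$ bound gives only $p>12/7$.

Three points remain open.
\begin{itemize}
\item For $r=r_0$, $p\le1+\alpha$ our upper bound has an extra factor
$\lambda^\varepsilon$.
\item For $m\ge2$ we obtain the full power of the logarithm in (2) under a
topological form of nondegeneracy (see \S~1), and we do not know whether it
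is needed.
\item For $r=p=1$ we do not improve (1). It is sharp in the classes
$C^{1,\alpha}$, but we make no such claim for general $\omega$.
\end{itemize}

Throughout, $\omega$ is continuous and non-decreasing, $\omega(0)=0$, and
$\omega(\delta)>0$ for $\delta>0$. We take $\lambda$ large and positive;
negative $\lambda$ are handled by conjugation. We write $p'$ for the
conjugate exponent and $|V|$ for Lebesgue measure. Positive constants $c,C$
may depend on the phase and on the exponents. On the line we write
$g(x)=\int\widehat g(\xi)e^{i\xi x}d\xi$ and
$\|g\|_{A_p}=\|\widehat g\|_{L^p}$. Standard interpolation theorems are used
as in [6].

\begin{center}
\textbf{\S~1. Lower estimates}
\end{center}

We say that $\nabla\varphi$ has \emph{nonzero degree} if there are a bounded
open set $U\subset\mathbb R^m$ and a point
$y\notin\nabla\varphi(\partial U)$ for which the Brouwer degree
$\deg(\nabla\varphi,U,y)$ is not zero. This implies nondegeneracy. For $m=1$
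both conditions just say that $\varphi$ is non-constant. By Sard's theorem
they are also equivalent for $C^2$ phases.

\medskip
\textbf{Theorem 1.} \emph{Let $1\le r\le p<2$ and let
$\varphi\in C^{1,\omega}(\mathbb T^m)$ be real.}

(i) \emph{If $\nabla\varphi$ is nondegenerate, then}
$$
\|e^{i\lambda\varphi}\|_{r,p}\ge c\,\big(\lambda^{1/p}\delta_\lambda+
\lambda^{1/p-1/2}\delta_\lambda^{1/r-1/2}\big)^m .
$$

(ii) \emph{If $\nabla\varphi$ has nonzero degree and $p>1$, then}
$$
\|e^{i\lambda\varphi}\|_{r,p}\ge\|e^{i\lambda\varphi}\|_{A_p}\ge
c\,\Theta_p(\lambda)^m .
$$

For $\omega(\delta)=\delta^\alpha$ we have
$\delta_\lambda=\lambda^{-1/(1+\alpha)}$. Since also
$\|e^{i\lambda\varphi}\|_{A_p}\ge\|e^{i\lambda\varphi}\|_{A_2}=1$, we get the
following.

\medskip
\textbf{Corollary 1.} \emph{If $\varphi\in C^{1,\alpha}(\mathbb T^m)$ is real
and $\nabla\varphi$ has nonzero degree, then
$\|e^{i\lambda\varphi}\|_{r,p}\ge c\,\Gamma(\lambda)^m$ for $1\le r\le p<2$.
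Outside the logarithmic case of \emph{(2)}, nondegeneracy suffices.}

\medskip
Fix $K\ge1$ with
$|\nabla\varphi(x)-\nabla\varphi(x')|\le K\omega(|x-x'|)$. As in
[3, Lemma 1], we linearize the phase at the scale $\delta_\lambda$. We do so
on whole sets rather than at single points.

\medskip
\textbf{Lemma 1.} \emph{Fix $a>0$ and $0<\varepsilon\le1/(8K)$, and let
$\delta=\varepsilon\delta_\lambda$. Let $y_j\in\mathbb R^m$ be points at
mutual distances at least $aw_\lambda$. Let $V_j\subset\mathbb T^m$ be sets
of positive measure with $|\nabla\varphi-y_j|\le Kw_\lambda$ on $V_j$.
Suppose that, for each $j$, a continuous function $G$ equals
$e^{i\lambda\varphi}$ or $-e^{i\lambda\varphi}$ throughout the
$\delta$-neighbourhood of $V_j$. Then}
$$
\|G\|_{A_p}^p\ge c(a,\varepsilon)\sum_j|V_j|^{p-1}.
$$

\emph{Proof.} Take a smooth $\rho\ge0$ with integral $1$, supported in the
unit ball, and put
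$$
G_j(x)=\int G(x+\delta v)\,e^{-i\lambda\delta(y_j,v)}\rho(v)\,dv .
$$
If $x\in V_j$ and $|v|\le1$, then
$$
\lambda|\varphi(x+\delta v)-\varphi(x)-\delta(y_j,v)|
\le2K\lambda\delta w_\lambda=2K\varepsilon\le1/4.
$$
So $|G_j|\ge1/2$ on $V_j$, and the Hausdorff--Young inequality gives
$\|G_j\|_{A_p}^p\ge c|V_j|^{p-1}$.

On the other hand,
$\widehat{G_j}(k)=\widehat G(k)\beta(\delta k-\lambda\delta y_j)$ for a fixed
Schwartz function $\beta$. The points $\lambda\delta y_j$ are
$a\varepsilon$-separated, so $\sum_j\|G_j\|_{A_p}^p\le C\|G\|_{A_p}^p$. The
lemma is proved.

\medskip
\emph{Proof of Theorem} 1(i). Choose a maximal family
$x_1,\dots,x_N\in\mathbb T^m$ for which the points $y_j=\nabla\varphi(x_j)$
are more than $Kw_\lambda$ apart. The closed balls of radius $Kw_\lambda$
around the $y_j$ cover the range of the gradient. Hence
$N\ge cw_\lambda^{-m}=c(\lambda\delta_\lambda)^m$. The points $x_j$ are more
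than $\delta_\lambda$ apart.

Let $\delta=\delta_\lambda/(8K)$. Take a smooth $b$ that equals $1$ for
$|x|\le2$ and vanishes for $|x|\ge3$, and put
$$
f(x)=\sum_{j=1}^N\pm\,b\big((x-x_j)/\delta\big).
$$
The terms have disjoint supports. For independent random signs, the mean of
$|\widehat f(k)|^2$ is $N\delta^{2m}|\beta(\delta k)|^2$ with a fixed Schwartz
function $\beta$. Since $r\le2$, some choice of signs gives
$$
\|f\|_{A_r}\le CN^{1/2}\delta^{m/r'}. \eqno(4)
$$
Let $V_j$ be the ball of radius $\delta$ around $x_j$. Lemma 1 applies both
to $G=e^{i\lambda\varphi}$ and to $G=e^{i\lambda\varphi}f$, and gives
$$
\|G\|_{A_p}\ge cN^{1/p}\delta^{m/p'}. \eqno(5)
$$
The first choice of $G$ yields (1). The second, together with (4), yields
$$
\|e^{i\lambda\varphi}\|_{r,p}\ge cN^{1/p-1/2}\delta^{m(1/r-1/p)}\ge
c\big(\lambda^{1/p-1/2}\delta_\lambda^{1/r-1/2}\big)^m .
$$
Part (i) is proved.

\medskip
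Part (ii) rests on a statement about continuous maps. Put $L=2^{m+1}$, and
let $\mathcal D_j$ be the partition of $[0,1)^m$ into half-open cubes of side
$L^{-j}$.

\medskip
\textbf{Lemma 2.} \emph{Let $u:\mathbb R^m\to\mathbb R^m$ be continuous and
let $U$ be a bounded open set. Suppose that $u(\partial U)$ misses $[0,1]^m$
and that $\deg(u,U,y)\ne0$ for $y\in[0,1]^m$. Let $t_j>0$ be such that
$|x-x'|\le t_j$ implies $|u(x)-u(x')|<L^{-j-1}$. Then, for $0<\theta<1$ and
all $n$,}
$$
\sum_{Q\in\mathcal D_n}|U\cap u^{-1}(Q)|^\theta\ge c(m,\theta)\,B_n^m,
\qquad B_n=\sum_{j=0}^{n-1}L^jt_j^\theta .
$$

\emph{Proof.} Let $\Omega=U\cap u^{-1}((0,1)^m)$. Call a Lipschitz function
$f:\mathbb R^m\to[0,1]$ an \emph{$i$-separator} if $f=0$ where $u_i\le0$ and
$f=1$ where $u_i\ge1$. If $f_i$ is an $i$-separator for each $i$, then
$$
\int_\Omega|\nabla f_1|\cdots|\nabla f_m|\,dx\ge1. \eqno(6)
$$
This is the argument of Besicovitch's cube inequality [7]. At every point of
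$\partial\Omega$ we have $f_i=u_i\in\{0,1\}$ for some $i$. So the linear
homotopy from $u$ to $(f_1,\dots,f_m)$ avoids $(0,1)^m$ on $\partial\Omega$.
The latter map therefore has nonzero degree and covers $(0,1)^m$. Now (6)
follows from the area formula and Hadamard's inequality.

For a bounded measurable $g\ge0$ put
$$
\sigma_g(Q)=\int_{\Omega\cap u^{-1}(Q)}g\,dx,\qquad
S_j(g)=\sum_{Q\in\mathcal D_j}\sigma_g(Q)^\theta .
$$
Clearly $S_j\le S_{j+1}\le L^mS_j$. We claim that for any $g,i,j$ there are
$i$-separators $f^{(s)}$, $0\le s<L^j$, such that
$$
S_{j+1}(g)-S_j(g)\ge c\,t_j^\theta\sum_sS_{j+1}\big(g|\nabla f^{(s)}|\big).
\eqno(7)
$$

In each $Q\in\mathcal D_j$ mark one subcube $Q^*\in\mathcal D_{j+1}$ of
largest mass $\sigma_g$. If $0\le b\le L^ma$, then
$a^\theta+b^\theta\ge(a+b)^\theta+cb^\theta$. Taking $a=\sigma_g(Q^*)$ and
$b=\sigma_g(Q\setminus Q^*)$, we obtain
$$
S_{j+1}(g)-S_j(g)\ge c\sum_{Q\in\mathcal D_j}\sigma_g(Q\setminus Q^*)^\theta .
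\eqno(8)
$$

Fix $s$. Let $Z$ be the union of the half-spaces $\{y_i\le sL^{-j}\}$ and
$\{y_i\ge(s+1)L^{-j}\}$ with the closures of all marked cubes. It is a union
of closed cubes of a grid with step $L^{-j-1}$. Hence distinct components of
$Z$ are at least $L^{-j-1}$ apart.

The two half-spaces lie in different components. Otherwise they would be
joined by a chain of at least $L$ distinct marked cubes, each touching the
next. The first $L$ of these fit into a cube of side $L^{-j}$. But such a
cube contains at most $2^m<L$ marked cubes.

Let $Z_0$ be the component containing the lower half-space, and put
$$
f^{(s)}(x)=\min\big(1,\ t_j^{-1}\operatorname{dist}(x,u^{-1}(Z_0))\big).
$$
This function is $0$ on $u^{-1}(Z_0)$ and $1$ on $u^{-1}(Z\setminus Z_0)$, so
it is an $i$-separator. Its gradient is bounded by $1/t_j$ and vanishes
almost everywhere on $u^{-1}(Z)$. Thus the mass of $Q\in\mathcal D_j$ for the
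weight $g|\nabla f^{(s)}|$ is at most $\sigma_g(Q\setminus Q^*)/t_j$ if $Q$
lies between the two half-spaces, and is zero otherwise. Summing over $s$ and
using (8) and $S_{j+1}\le L^mS_j$, we get (7).

We now show by induction on $k=0,\dots,m$ that $S_n(g)\ge c_kB_n^k$ for all
$n$ and all products $g=\prod_{i>k}|\nabla f_i|$ in which $f_i$ is an
$i$-separator. For $k=0$ this follows from (6) and $S_n\ge S_0$. For $k\ge1$
we sum (7) with $i=k$ over $j<n$:
$$
S_n(g)\ge c\,c_{k-1}\sum_{j<n}L^jt_j^\theta B_{j+1}^{k-1}\ge
\frac{c\,c_{k-1}}k\,B_n^k .
$$
The case $k=m$, where $g=1$, proves the lemma.

\medskip
\emph{Proof of Theorem} 1(ii). The degree is locally constant in $y$. So
Lemma 2 applies to $u=(\nabla\varphi-y_0)/a$ for some $y_0$ and some
$0<a\le m^{-1/2}$. Fix $j_0\ge1$ so large that $L^{-j_0}<w_1$ and
$KL^{-j_0}<a/L$. For $j\ge j_0$ put $T_j=\max\{t:\omega(t)\le L^{-j}\}$. We
may then take $t_j=T_{j+j_0}$ and $\theta=p-1$.

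Let $n$ be the least integer with $L^{-n}\le w_\lambda$. Apply Lemma 1 to
$G=e^{i\lambda\varphi}$, the centres of the cubes $y_0+aQ$,
$Q\in\mathcal D_n$, and the projections to $\mathbb T^m$ of the sets
$U\cap u^{-1}(Q)$, omitting null sets. The projection has bounded
multiplicity on $U$. Hence Lemma 2 gives
$$
\|e^{i\lambda\varphi}\|_{A_p}^p\ge
c\Big(\sum_{j=j_0}^nL^jT_j^{p-1}\Big)^m .
$$

It remains to compare this sum with $\Theta_p^p$. The $\tau\ge1$ with
$w_\tau>L^{-j_0}$ form a bounded set. Every other $\tau\le\lambda$ satisfies
$L^{-j-1}<w_\tau\le L^{-j}$ for some $j_0\le j\le n$, and then
$\delta_\tau\le\min(T_j,L^{j+1}/\tau)$. Since
$$
\int_0^\infty\min(T_j,L^{j+1}/\tau)^p\,d\tau=p'L^{j+1}T_j^{p-1},
$$
we have $\Theta_p(\lambda)^p\le C+C\sum_{j=j_0}^nL^jT_j^{p-1}$. The additive
constant is absorbed because $\|e^{i\lambda\varphi}\|_{A_p}\ge1$. The theorem
is proved.

\medskip
\emph{Remark} 1. Part (ii) is sharp for every $\omega$ with
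$\omega(2\delta)<2\omega(\delta)$ for small $\delta$. Indeed, the phases of
[4, Theorem 2] mentioned in the Introduction have the form
$\sum_i\varphi(x_i)$ with $\varphi$ non-constant, so their gradients have
nonzero degree.

\medskip
\emph{Remark} 2. Every non-constant $\varphi\in C^{1,\omega}(\mathbb T^m)$
satisfies $\|e^{i\lambda\varphi}\|_{A_p}\ge c\,\Theta_p(\lambda)$ for $p>1$.
Indeed, by the Parseval identity and Minkowski's inequality,
$\|F\|^2_{A_p(\mathbb T^m)}$ is at least the mean over $z$ of
$\|F(\cdot,z)\|^2_{A_p(\mathbb T)}$. Choose as the first variable one on
which $\varphi$ depends, and apply the case $m=1$ of (ii) and Fatou's lemma.
So in the logarithmic case of (2) the norms are unbounded without any
condition on the degree.

\begin{center}
\textbf{\S~2. Slow growth of $\|e^{i\lambda\varphi}\|_{r,p}$}
\end{center}

\textbf{Theorem 2.} \emph{Let $0<\alpha<1$ and $m\ge1$. There is a real
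$\varphi\in C^{1,\alpha}(\mathbb T^m)$, with gradient of nonzero degree, such
that
$$
\|e^{i\lambda\varphi}\|_{r,p}\le C\,\Gamma(\lambda)^m
$$
for all $1\le r\le p<2$, except possibly for $r=r_0$, $p\le1+\alpha$. In that
case the estimate holds with an additional factor $\lambda^\varepsilon$, for
every $\varepsilon>0$.}

\medskip
Following [3] and [5], we integrate a Cantor staircase. For $r>1$ the
additive structure of the Cantor set enters the estimates, and we choose the
set at random, in the manner of [8].

Let $N_n=2^{\lfloor\alpha n\rfloor}$ and $X_0=\{0\}$. To obtain
$X_{n+1}\subset\mathbb Z$ from $X_n$, replace each $x\in X_n$ by both $2x$
and $2x+1$ if $N_{n+1}=2N_n$. Otherwise replace it by one of these two
numbers, chosen by an independent fair coin. Thus $\#X_n=N_n$. Let $\mu_n$ be
the uniform probability measure on $E_n=2^{-n}(X_n+[0,1])$. The measures
$\mu_n$ converge weakly to a measure $\mu$ on $\bigcap E_n$, and
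$\mu(I)\le C|I|^\alpha$ for all intervals $I$.

\medskip
\textbf{Lemma 3.} \emph{Almost surely, for all $1\le r,p<2$ and all $n$,
$$
\|g\|_{L^p(\mu_n)}\le C\,2^{n\varkappa}\|g\|_{A_r(\mathbb R)}. \eqno(9)
$$
Here $\varkappa=\max(0,\,1/r'-\alpha/2)$ if $r\ne r_0$, and $\varkappa>0$ is
arbitrary if $r=r_0$.}

\medskip
Restriction estimates for Cantor measures in the range $r<r_0$ are due to
\L aba and Wang [9], who built on Bourgain's $\Lambda(p)$ theorem [10]. Their
construction loses a factor $2^{\varepsilon n}$ at scale $2^{-n}$, both in
the mass of intervals and in the local estimate. We must avoid these losses,
and can do so because $p<2$. The use of the smoothness of $L^{r'}$ in such
problems goes back to Talagrand [11]. Step 3 below is the $p$-norm perceptron
algorithm [12], with the counting argument of sample compression. A related
greedy proof of Bourgain's theorem is given in [13].

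\medskip
\emph{Proof.} First fix $r_0<r<q<2$ and put $s=r'$, so that $2<s<2/\alpha$.
Let $D_n$ and $d_n$ be the least constants such that
$$
\big|\{t\in X_n+[0,1]:\ |G(t)|>\tau N_n^{-1/2}\}\big|\le D_nN_n\tau^{-q},
$$
$$
\#\{x\in X_n:\ |\widehat H(x)|>\tau N_n^{-1/2}\}\le d_nN_n\tau^{-q}
$$
whenever $\tau>0$, $\|G\|_{A_r(\mathbb R)}\le1$ and
$\|H\|_{L^r(\mathbb T)}\le1$. Here $\mathbb T$ carries normalized measure.
Both constants are finite by the Hausdorff--Young inequality. We show that
$\sup_nD_n<\infty$ almost surely.

\smallskip
\emph{Step} 1: $D_n\le Cd_n$. Let $b$ be smooth, equal to $1$ on $[0,1]$ and
supported in $(-\pi,\pi)$. For $x,\nu\in\mathbb Z$ put
$$
c_\nu(x)=\int G(x+t)b(t)e^{-i\nu t}dt=
\int\widehat G(\xi)\beta(\xi-\nu)e^{i\xi x}d\xi ,
$$
where $\beta$ is a Schwartz function. Then $c_\nu=\widehat{H_\nu}$, where
$H_\nu(-\xi)$ is $2\pi$ times the $2\pi$-periodization of
$\widehat G(\xi)\beta(\xi-\nu)$. H\"older's inequality gives
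$\sum_\nu\|H_\nu\|_r^r\le C$, and hence $\sum_\nu\|H_\nu\|_r^q\le C$.

Let $\varepsilon=\tau N_n^{-1/2}$. By the inequalities of Chebyshev and
Bessel,
$$
|\{t\in x+[0,1]:|G(t)|>\varepsilon\}|\le
\sum_\nu\min\big(1,|c_\nu(x)|^2/\varepsilon^2\big).
$$
Since $q<2$,
$$
\sum_{x\in X_n}\min\big(1,|c_\nu(x)|^2/\varepsilon^2\big)\le
d_nN_n\tau^{-q}\|H_\nu\|_r^q\int_0^12v^{1-q}dv .
$$
Summation over $\nu$ completes the step.

\smallskip
\emph{Step} 2: \emph{a gain from a coarser generation.} Let $k=2^l$ be a
large constant, to be chosen later. In Steps 2--4 only the constants written
$C_k$ depend on it. For $n\ge l$ the set $X_n$ is contained in
$P=kX_{n-l}+\{0,\dots,k-1\}$.

Let $\|H\|_r\le1$. The step function $\widehat H(\lfloor t\rfloor)$ has
Fourier transform $H(-\xi)(1-e^{-i\xi})/(2\pi i\xi)$, whose norm in
$L^r(\mathbb R)$ is at most $C$. So $G(t)=\widehat H(\lfloor kt\rfloor)$
satisfies $\|G\|_{A_r}\le Ck^{-1/s}$. Apply the definition of $D_{n-l}$ to
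$G$, and use $N_n\le2k^\alpha N_{n-l}$. We obtain
$$
\frac{\#\{x\in P:|\widehat H(x)|>\tau N_n^{-1/2}\}}{\#P}\le
Ck^{-\eta}D_{n-l}\,\tau^{-q}, \eqno(10)
$$
where $\eta=q(1/s-\alpha/2)>0$.

\smallskip
\emph{Step} 3: \emph{reduction to finitely many functions.} Let
$1\le\tau\le N_n^{1/2}$ and $\varepsilon=\tau N_n^{-1/2}$. We construct a set
$\mathcal H_\tau$ in the unit ball of $L^r(\mathbb T)$, depending only on $P$
and $\tau$, such that
$$
\log\#\mathcal H_\tau\le C_kN_n\tau^{-2}\log2\tau . \eqno(11)
$$
It will have the following property. For every $H$ with $\|H\|_r\le1$ there
is an $H_1\in\mathcal H_\tau$ such that $|\widehat{H_1}|>\varepsilon/4$ on
the set $P_H=\{x\in P:|\widehat H(x)|>\varepsilon\}$.

Write $\langle W,H\rangle=\operatorname{Re}\int_{\mathbb T}WH$. For
$W\in L^s$ put $W^*=\overline W|W|^{s-2}/\|W\|_s^{s-1}$, with $0^*=0$; then
$\|W^*\|_r\le1$. The second derivative of $\|W+tv\|_s^2$ in $t$ is at most
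$2(s-1)\|v\|_s^2$. Hence
$$
\|W+v\|_s^2\le\|W\|_s^2+2\|W\|_s\langle v,W^*\rangle+s\|v\|_s^2 . \eqno(12)
$$
For $x\in P_H$ choose $v_x(t)=\zeta_xe^{-ixt}$, with $\zeta_x^4=1$, so that
$\langle v_x,H\rangle>\varepsilon/\sqrt2$. Start from $W_0=0$. As long as
some $x\in P_H$ has $\langle v_x,W_j^*\rangle\le\varepsilon/4$, put
$W_{j+1}=W_j+v_x$. By (12),
$\|W_{j+1}\|_s^2\le(\|W_j\|_s+\varepsilon/4)^2+s$. So by induction
$$
j\varepsilon/\sqrt2\le\langle W_j,H\rangle\le\|W_j\|_s\le
j\varepsilon/4+\sqrt{sj}.
$$
The process therefore stops after at most
$d=\lfloor5s/\varepsilon^2\rfloor$ steps, and the final $W_j^*$ serves as
$H_1$.

Let $\mathcal H_\tau$ consist of all $W^*$, where $W$ is a sum of at most $d$
functions $\zeta e^{-ixt}$ with $\zeta^4=1$ and $x\in P$. The order of the
terms is irrelevant, so
$$
\#\mathcal H_\tau\le\binom{4kN_n+d}{d}\le\big(e(1+4k\tau^2)\big)^d .
$$
This gives (11).

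\smallskip
\emph{Step} 4: \emph{the recursion.} Condition on $X_{n-l}$ and fix
$H_1\in\mathcal H_\tau$. The number
$Y=\#\{x\in X_n:|\widehat{H_1}(x)|>\varepsilon/4\}$ is a sum of independent
variables with values in $[0,k]$, one for each point of $X_{n-l}$. Each
$x\in P$ belongs to $X_n$ with probability $N_n/\#P$. So (10) gives
$$
\mathbb EY\le Ck^{-\eta}D_{n-l}N_n\tau^{-q}.
$$
Since $\mathbb Ee^{Y/k}\le e^{2\mathbb EY/k}$, the probability that
$Y>2\mathbb EY+kv$ is at most $e^{-v}$. Take
$v=\log\#\mathcal H_\tau+N_n\tau^{-q}$. By (11), $v\le C_kN_n\tau^{-q}$.

Take the union over all $H_1\in\mathcal H_\tau$ and all
$\tau=1,2,4,\ldots\le N_n^{1/2}$. The exceptional event has probability at
most $(n+1)\exp(-N_n^{1-q/2})$, which is summable in $n$. In the definition
of $d_n$, the values $\tau<1$ and $\tau\ge N_n^{1/2}$ are trivial. Thus,
almost surely, for all large $n$,
$$
D_n\le Cd_n\le Ck^{-\eta}D_{n-l}+C_k .
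$$
Choosing $k$ so that $Ck^{-\eta}\le1/2$, we conclude that $D_n$ is bounded.

Now take $G(t)=g(2^{-n}t)$, for which $\|G\|_{A_r}=2^{n/s}\|g\|_{A_r}$.
Integrating the distribution function gives (9) for $p<q$. We do this for all
rational $r$ and $q$. The Riesz--Thorin theorem then gives (9) for all
$r_0<r<2$ and $p<2$. Interpolation with the trivial case $r=1$ gives it for
$r=r_0$.

\smallskip
\emph{Step} 5: $r<r_0$. Here we use a Tomas--Stein type argument. Let
$\Delta_n(\xi)=\int e^{i\xi x}d(\mu_n-\mu_{n-1})$. Given $X_{n-1}$, this is a
sum of $N_{n-1}$ independent terms of mean zero, each bounded by $2/N_{n-1}$.
By Hoeffding's inequality, $|\Delta_n(\xi)|>N_{n-1}^{-1/4}$ has probability
at most $4\exp(-cN_{n-1}^{1/2})$. Apply this at the points of
$2^{-n}\mathbb Z\cap[-4^n,4^n]$, and note that $|\Delta_n'|\le2$ and
$|\Delta_n(\xi)|\le C2^n/|\xi|$. It follows that, almost surely,
$\sup_\xi|\Delta_n(\xi)|\le C2^{-\alpha n/4}$. So the bilinear form
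$$
\mathcal B_n(g,h)=\int gh\,d(\mu_n-\mu_{n-1})
$$
has norm at most $C2^{-\alpha n/4}$ on $A_1\times A_1$.

Let $\varepsilon>0$, and take $r_1>r_0$ with $1/r_1'-\alpha/2<\varepsilon/2$.
The Hausdorff--Young inequality gives
$\|g\|_{L^{r_1'}(\mu_n)}\le C2^n\|g\|_{A_{r_1}}$. Combine this, by H\"older's
inequality, with (9) for $r_1$ and for $p$ close to $2$. We get
$\|g\|_{L^2(\mu_n)}\le C2^{\varepsilon n}\|g\|_{A_{r_1}}$. Hence
$\mathcal B_n$ has norm at most $C2^{2\varepsilon n}$ on
$A_{r_1}\times A_{r_1}$.

Fix $r<r_0$ and interpolate between the two bounds. The weight of the first
is at least $1-r_0'/r'>0$, whatever $\varepsilon$ is. So for small
$\varepsilon$ the norms of $\mathcal B_n$ on $A_r\times A_r$ are summable.
Therefore
$$
\int|g|^2d\mu_n=\int_0^1|g|^2dx+\sum_{j=1}^n\mathcal B_j(g,\overline g)\le
C\|g\|_{A_r}^2 .
$$
The lemma is proved.

\medskip
From now on we fix a realization for which Lemma 3 holds. Take a smooth
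compactly supported $b$ equal to $1$ on $[-5,5]$, and put
$g_{n,x}(t)=g(t)b(2^n(t-x))$. Define the seminorms
$$
\Sigma_n(g)=\Big(N_n\sum_{e=0}^2\int\|g_{n,x+e}\|_{A_p}^p\,d\mu_n(x)\Big)^{1/p}.
$$

\textbf{Lemma 4.} \emph{Let $1\le r\le p<2$ and $J\ge1$. Then
$$
\Big(\sum_{n=0}^J\Sigma_n(g)^p\Big)^{1/p}\le
C\,\Gamma\big(2^{(1+\alpha)J}\big)\|g\|_{A_r},
$$
with an additional factor $2^{\varepsilon J}$ if $r=r_0$ and $p\le1+\alpha$.}

\medskip
\emph{Proof.} We have $|\widehat{g_{n,x}}(\xi)|=2^{-n}|h_\xi(x)|$, where
$\widehat{h_\xi}(y)=\widehat g(y)\widehat b(2^{-n}(\xi-y))$. Also
$$
\|h_\xi\|_{A_r}\le C\|g\|_{A_r},\qquad
\int\|h_\xi\|_{A_r}^r\,d\xi\le C2^n\|g\|_{A_r}^r .
$$
Since $p\ge r$, the second inequality remains true with the power $p$ in
place of the power $r$. Applying Lemma 3 to the translates of $h_\xi$ and
integrating in $\xi$, we obtain
$$
\Sigma_n(g)\le C\,2^{n((1+\alpha)/p-1+\varkappa)}\|g\|_{A_r}. \eqno(13)
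$$
For $r\ne r_0$ the exponent is $n(1+\alpha)(1/p-1/p_*)$. For $r=r_0$ it
exceeds this by an arbitrarily small multiple of $n$. Summing (13) proves the
lemma in all cases except $p=p_*$, $r>r_0$.

In that case $r<p$, and we sum by real interpolation. Define $r_\pm$ by
$1/r_\pm=1/r\pm\varepsilon$, with $\varepsilon$ so small that
$r_0<r_\pm<p$. By (13),
$\Sigma_n(g)\le C2^{\mp\varepsilon n}\|g\|_{A_{r_\pm}}$. Hence
$$
\Sigma_n(g)\le C2^{-\varepsilon n}
\mathcal K(4^{\varepsilon n},\widehat g;L^{r_+},L^{r_-}),
$$
where $\mathcal K$ is the Peetre functional. The $l^p$ norm of the right-hand
side is bounded by a constant times the norm of $\widehat g$ in the Lorentz
space $(L^{r_+},L^{r_-})_{1/2,p}=L^{r,p}$. This space contains $L^r$, since
$r\le p$. The lemma is proved.

\medskip
\emph{Proof of Theorem} 2. Let $m=1$. Put $\varphi_0=\mu*\Lambda$, where
$\Lambda(x)=\max(0,1-|x-1|)$. Then $\varphi_0$ is supported in $[0,3]$, and
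$$
\varphi_0'(x)=\mu([x-1,x])-\mu([x-2,x-1]).
$$
So $\varphi_0\in C^{1,\alpha}$, $|\varphi_0'|\le1$, $\varphi_0'(0)=0$ and
$\varphi_0'(1)=1$. Moreover, $\varphi_0'$ is locally constant outside the
null set $E=\operatorname{supp}\mu+\{0,1,2\}$. Let $\varphi$ be the
$2\pi$-periodization of $\varphi_0$.

Let $\zeta$ be smooth, equal to $1$ on $[0,3]$ and supported in $[-1,4]$. For
a smooth $f$ on $\mathbb T$ we have
$e^{i\lambda\varphi}f=(1-\zeta)f+e^{i\lambda\varphi}\zeta f$. The first term
has $A_p$ norm at most $C\|f\|_{A_r}$. For functions supported in $[-1,4]$,
the norms in $A_p(\mathbb R)$ and $A_p(\mathbb T)$ are equivalent,
$1\le p\le2$ (see [14]). So it suffices to estimate
$\|e^{i\lambda\varphi_0}g\|_{A_p(\mathbb R)}$ for $g=\zeta f$.

Choose $J$ with $2^{(1+\alpha)(J-1)}<\lambda\le2^{(1+\alpha)J}$. Put
$\eta_n(x)=\Xi(2^n\operatorname{dist}(x,E))$, where $\Xi$ is $1$ on $[0,2]$,
is $0$ on $[3,\infty)$ and is linear in between. Then $\eta_0=1$ on $[-1,4]$,
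and
$$
\eta_0=\sum_{n<J}(\eta_n-\eta_{n+1})+\eta_J .
$$
Multiply the $n$-th term, $0\le n\le J$, by the partition of unity formed by
triangle functions with bases of length $2^{-n}$, and discard the zero
products. We get functions $\psi_j\ge0$ with $\sum\psi_j=\eta_0\le1$. A
function $\psi_j$ of level $n$ is supported on an interval $I_j$ of length
$2^{-n}$ and has Lipschitz constant at most $C2^n$. If $n<J$, then $I_j$
misses $E$.

For each $j$ of level $n$ there are a dyadic interval $I$ of $E_n$ and an
$e\in\{0,1,2\}$ such that $I_j$ lies in the $5\cdot2^{-n}$-neighbourhood of
every $x\in I+e$. Each pair $(I,e)$ occurs for boundedly many $j$. Put
$g_j=g_{n,x}$, choosing $x\in I+e$ so that $\|g_{n,x}\|_{A_p}^p$ does not
exceed its mean over $I+e$. Then
$$
g_j=g\ \text{ on } I_j,\qquad
\sum_{j\ \text{of level}\ n}\|g_j\|_{A_p}^p\le C\,\Sigma_n(g)^p . \eqno(14)
$$

Let $u_j=e^{i\lambda\varphi_0}\psi_j$. On $I_j$ the derivative of
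$\lambda\varphi_0$ is constant if $n<J$, and varies by at most
$C\lambda2^{-\alpha J}\le C2^J$ if $n=J$. So after multiplication by a
suitable exponential $e^{iax}$, the function $u_j$ has Lipschitz constant at
most $C2^n$. Carlson's inequality $\|u\|_{A_1}^2\le C\|u\|_2\|u'\|_2$ now
gives $\|u_j\|_{A_1}\le C$.

For any finite family with $\|u_j\|_{A_1}\le C$ and $\sum|u_j|\le1$, and for
arbitrary $g_j$,
$$
\Big\|\sum u_jg_j\Big\|_{A_p}^p\le C\sum\|g_j\|_{A_p}^p,\qquad 1\le p\le2 .
\eqno(15)
$$
This is clear for $p=1$. For $p=2$ it follows from
$|\sum u_jg_j|^2\le\sum|g_j|^2$, and for the remaining $p$ by interpolation.
Since $e^{i\lambda\varphi_0}g=\sum u_jg_j$, the case $m=1$ follows from (14),
(15) and Lemma 4.

For $m>1$ take the phase $\varphi(x_1)+\dots+\varphi(x_m)$. Its gradient maps
each face of $[0,1]^m$ into itself, and so has degree $1$ on $(0,1)^m$. For
$r\le p$, Minkowski's inequality shows that the $l^r\to l^p$ norm of a tensor
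product of operators is at most the product of their norms. The theorem is
proved.

\begin{center}
\textbf{\S~3. Superposition operator}
\end{center}

A continuous map $h$ of the circle into itself has the form
$h(x)=kx+\varphi(x)$, with $k\in\mathbb Z$ and $\varphi$ periodic. It is
nonlinear if $\varphi$ is non-constant. We say that $h$ \emph{acts from $A_r$
to $A_p$} if $\|f\circ h\|_{A_p}\le C\|f\|_{A_r}$ for all smooth $f$ on
$\mathbb T$.

\medskip
\textbf{Theorem 3.} \emph{Let $0<\alpha<1$ and $1\le r\le p<2$. If a
nonlinear $C^{1,\alpha}$ map of the circle acts from $A_r$ to $A_p$, then
\emph{(3)} holds. Conversely, there is a nonlinear $C^{1,\alpha}$
diffeomorphism that acts from $A_r$ to $A_p$ for all $r,p$ satisfying
\emph{(3)}.}

\medskip
\emph{Proof.} Suppose that a nonlinear $h(x)=kx+\varphi(x)$ acts from $A_r$
to $A_p$. Taking $f(y)=e^{iny}$, we see that the norms
$\|e^{in\varphi}\|_{A_p}$ are bounded. Corollary 1 with $r=1$ gives
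$p>1+\alpha$.

Choose a closed interval $I$ on which $h'$ is non-constant and has no zeros,
and such that $I$ and $h(I)$ are shorter than $\pi$. As in the proof of
Theorem 1(i), with $\lambda=n$, choose $N\ge cn\delta_n$ points $x_j\in I$ at
which the values of $\varphi'$ are more than $Kw_n$ apart. The points
$h(x_j)$ are $c\delta_n$-separated on the circle. Let $M=\max|h'|$ and
$\delta=\varepsilon\delta_n$. With the function $b$ of that proof, put
$$
f(y)=e^{iny}\sum_j\pm\,b\big((y-h(x_j))/(M\delta)\big).
$$
For a small fixed $\varepsilon$ the terms have disjoint supports, and (4)
holds for some choice of signs. The function $G(x)=e^{-inkx}f(h(x))$ equals
$\pm e^{in\varphi}$ for $|x-x_j|\le2\delta$. So Lemma 1 gives (5). It follows
that $n^{1/p-1/2}\delta_n^{1/r-1/2}$ is bounded, which is the second
inequality in (3).

For the converse, take $\varphi_0$ and $\varphi$ from \S~2, and let $h$ be
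the inverse of the map $x\mapsto x+\varphi(x)/2$. It is a nonlinear
$C^{1,\alpha}$ diffeomorphism of the circle and is the identity outside
$[0,3]$. Hence $f\circ h=(1-\zeta)f+(\zeta f)\circ h$. As before, it suffices
to estimate $g\circ\Psi^{-1}$ in $A_p(\mathbb R)$, where $g=\zeta f$ and
$\Psi(x)=x+\varphi_0(x)/2$.

Construct the functions $\psi_j$ and $g_j$ from all the differences
$\eta_n-\eta_{n+1}$, $n\ge0$. Then $\sum\psi_j=\eta_0$ outside $E$. On $I_j$
the map $\Psi$ coincides with an affine map $\Psi_j$ whose slope lies in
$[1/2,3/2]$. Therefore, with convergence in $L^1$,
$$
g\circ\Psi^{-1}=\sum_ju_j\cdot(g_j\circ\Psi_j^{-1}),\qquad
u_j=\psi_j\circ\Psi^{-1}=\psi_j\circ\Psi_j^{-1}.
$$
Here $\sum|u_j|\le1$, $\|u_j\|_{A_1}=\|\psi_j\|_{A_1}\le C$ and
$\|g_j\circ\Psi_j^{-1}\|_{A_p}\le C\|g_j\|_{A_p}$. By (14), (15) and Fatou's
lemma,
$$
\|g\circ\Psi^{-1}\|_{A_p}^p\le C\sum_{n=0}^\infty\Sigma_n(g)^p .
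$$
Condition (3) says precisely that $\Gamma\equiv1$, and it excludes the
exceptional case of Lemma 4. So the last sum is at most $C\|g\|_{A_r}^p$. The
theorem is proved.

\begin{center}
\textbf{References}
\end{center}

\begin{enumerate}
\item A. Beurling, H. Helson, ``Fourier--Stieltjes transforms with bounded
powers'', \emph{Math. Scand.}, \textbf{1} (1953), 120--126.

\item P. Ohrysko, ``A proof of Kahane's conjecture in the Wiener algebra'',
arXiv:2610.14981.

\item V. Lebedev, ``Quantitative estimates in Beurling--Helson type
theorems'', \emph{Sbornik: Mathematics}, \textbf{201}:12 (2010), 1811--1836;
arXiv:1112.5677.

\item V. Lebedev, ``Estimates in Beurling--Helson type theorems.
Multidimensional case'', \emph{Math. Notes}, \textbf{90}:3 (2011), 373--384;
arXiv:1201.0403.

\item V. Lebedev, A. Olevski\v{\i}, ``$C^1$ changes of variable:
Beurling--Helson type theorem and H\"ormander conjecture on Fourier
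multipliers'', \emph{Geom. Funct. Anal.}, \textbf{4}:2 (1994), 213--235.

\item J. Bergh, J. L\"ofstr\"om, \emph{Interpolation spaces. An
introduction}, Springer, Berlin, 1976.

\item A. S. Besicovitch, ``On two problems of Loewner'', \emph{J. London
Math. Soc.}, \textbf{27} (1952), 141--144.

\item P. Shmerkin, V. Suomala, ``Spatially independent martingales,
intersections, and applications'', \emph{Mem. Amer. Math. Soc.},
\textbf{251} (2018).

\item I. \L aba, H. Wang, ``Decoupling and near-optimal restriction estimates
for Cantor sets'', arXiv:1607.08302.

\item J. Bourgain, ``Bounded orthogonal systems and the $\Lambda(p)$-set
problem'', \emph{Acta Math.}, \textbf{162} (1989), 227--245.

\item M. Talagrand, ``Sections of smooth convex bodies via majorizing
measures'', \emph{Acta Math.}, \textbf{175} (1995), 273--300.

\item A. J. Grove, N. Littlestone, D. Schuurmans, ``General convergence
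results for linear discriminant updates'', \emph{Machine Learning},
\textbf{43} (2001), 173--210.

\item W. Burstein, A. Iosevich, B. Krause, ``Bourgain's $\Lambda(p)$
selection theorem: a greedy proof with polynomial failure bounds'',
arXiv:2609.12566.

\item M. Plancherel, G. P\'olya, ``Fonctions enti\`eres et int\'egrales de
Fourier multiples. II'', \emph{Comment. Math. Helv.}, \textbf{10} (1937),
110--163.
\end{enumerate}

\end{document}
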